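\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\title{An asymptotic large sieve in the critical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We turn the large sieve inequality into an asymptotic equality in the range $N\sim\alpha Q^2$, for any fixed $\alpha>0$. For an arbitrary sequence supported on large primes, the equality holds for almost all $Q$ and almost all intervals of length $N$. For multiplicative functions, subject only to size conditions, it holds for almost all $Q$ on average over the intervals. Nothing is assumed about distribution in arithmetic progressions. We also treat primitive characters, and we show that the minor arc part of these sequences is spread over the eigenvectors of the large sieve matrix according to the law of Boca and Radziwi\l\l. The proof shows that the Fourier mass of such a sequence equidistributes under the geodesic flow on the modular surface. It combines a sieve inequality, an entropy argument and growth in $\SL_2(\F_p)$.
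\end{abstract}

\maketitle

\section{Introduction}

For a finitely supported sequence $a:\Z\to\mathbb C$ and integers $x$ and $N\ge1$, put
\[
S(\theta)=\sum_n a(n)e(n\theta),\qquad S_x(\theta)=\sum_{x<n\le x+N}a(n)e(n\theta),\qquad \|a\|^2=\sum_n|a(n)|^2 .
\]
Write $\FF_Q$ for the set of reduced fractions in $(0,1]$ with denominator at most $Q$. The large sieve inequality (see \cite{Mo} for its history) is
\begin{equation}\label{ls}
\sum_{\theta\in\FF_Q}|S_x(\theta)|^2\le (N+Q^2)\sum_{x<n\le x+N}|a(n)|^2 .
\end{equation}

When $Q^2/N$ is large, the left side can often be evaluated. Conrey, Iwaniec and Soundararajan \cite{CIS} obtained an asymptotic large sieve for a class of sequences when $N\le Q^{2-\eps}$. For the primes the same range is reached on the Generalized Riemann Hypothesis (GRH) \cite{FG,CLLR}. For general sequences, Harper and Soundararajan \cite{HS} bound the variance in progressions from below by a minor arc integral, and Harper \cite{Ha} gives asymptotics for it. These methods need $Q^2/N\to\infty$, so that a typical arc of length $1/N$ contains many fractions.

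Boca and Radziwi\l\l{} \cite{BR} posed the problem of finding an asymptotic equality for a wide class of sequences when $N\asymp Q^2$. Let $A=(e(n\theta))_{\theta\in\FF_Q,\,n\le N}$. As a first step they proved Ramar\'e's conjecture that, when $N\sim\alpha Q^2$, the eigenvalues of $A^\star A/N$ have a non-degenerate limiting distribution $\mu_\alpha$. The size of the left side of \eqref{ls} therefore depends on the position of the sequence relative to the eigenvectors, whose study they left open.

In this paper we obtain such an equality, for almost all $Q$, for the following two classes. Here $X\to\infty$, and the sequence $a\ne0$ may depend on $X$ in any way.
\begin{itemize}
\item[(P)] For some fixed $\eta>0$, $a(n)=0$ whenever $n$ has a prime factor $\le X^\eta$.
\item[(M)] $a$ is the restriction to $[1,X]$ of a multiplicative function, with $\max|a(n)|=X^{o(1)}$ and $\|a\|^2=X^{1+o(1)}$.
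\end{itemize}
Throughout, $\alpha>0$ is fixed, $Q\in[1,\sqrt X]$ is real, and $N=N(Q)\sim\alpha Q^2$. A statement holds for \emph{almost all} $Q$ if it holds uniformly outside a set of measure $o(\log X)$ for $dQ/Q$. We let $R=R(X)$ be any function with
\[
R\to\infty,\qquad R=X^{o(1)}.
\]

\begin{cor}\label{C}
{\rm (i)} If $a$ is of type {\rm (P)} or {\rm (M)}, then for almost all $Q$,
\[
\sum_x\ \sum_{\theta\in\FF_Q\setminus\FF_{Q/R}}|S_x(\theta)|^2\le\Big(\frac3{\pi^2}+o(1)\Big)Q^2\sum_x\sum_{x<n\le x+N}|a(n)|^2 .
\]
{\rm (ii)} Assume GRH. For almost all $Q$ and all but $o(X)$ positive integers $x\le X$,
\[
\sum_{\theta\in\FF_Q}\Big|\sum_{x<p\le x+N}e(p\theta)\log p\Big|^2\sim N^2\log Q+|\FF_Q|\,N\log\frac XQ .
\]
Moreover, for almost all $Q$,
\[
\frac1X\sum_{x\le X}\sum_{\theta\in\FF_Q}\Big|\sum_{x<n\le x+N}\mu(n)e(n\theta)\Big|^2\sim\frac6{\pi^2}|\FF_Q|\,N .
\]
\end{cor}

In (i), which is unconditional, the constant $N+Q^2$ of \eqref{ls} has been replaced by the number of fractions, however large $\alpha$ is. To state the equality behind it, let $\MM$ be the set of $\theta\in\R/\Z$ such that $|q\theta-b|\le1/(QR)$ for some integers $b$ and $1\le q\le Q/R$. Let $\mm$ be its complement, and put
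\[
\Delta_x=\sum_{\theta\in\FF_Q\setminus\FF_{Q/R}}|S_x(\theta)|^2-|\FF_Q|\int_\mm|S_x(\theta)|^2\,d\theta .
\]
The large sieve gives $\sum_x|\Delta_x|\ll NQ^2\|a\|^2$.

\begin{theorem}\label{T1}
{\rm (i)} If $a$ is of type {\rm (P)} or {\rm (M)}, then $\sum_x\Delta_x=o(NQ^2\|a\|^2)$ for almost all $Q$.

{\rm (ii)} If $a$ is of type {\rm (P)}, then $\sum_x|\Delta_x|=o(NQ^2\|a\|^2)$ for almost all $Q$.
\end{theorem}

The same formula holds for primitive characters.

\begin{theorem}\label{T2}
If $a$ is of type {\rm (P)} with $\eta=1/2$, then for almost all $Q$,
\[
\sum_x\bigg|\sum_{Q/R<q\le Q}\frac q{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}\bigg(\Big|\sum_{x<n\le x+N}a(n)\chi(n)\Big|^2-\int_\mm|S_x|^2\bigg)\bigg|=o(NQ^2\|a\|^2).
\]
\end{theorem}

We can also locate these sequences relative to the eigenvectors. Let $\mathbf v_1,\dots,\mathbf v_N$ be an orthonormal eigenbasis of $A^\star A$, with eigenvalues $\lambda_i$. Let $a^\flat(n)=\int_\mm S(\theta)e(-n\theta)\,d\theta$ be the minor arc part of $a$, and put $\mathbf a_x=(a^\flat(x+n))_{1\le n\le N}$.

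\begin{theorem}\label{T3}
Let $a$ be of type {\rm (P)} or {\rm (M)}, and let $\phi$ be continuous. For almost all $Q$,
\[
\frac1N\sum_x\sum_{i\le N}\phi\Big(\frac{\lambda_i}N\Big)|\langle\mathbf a_x,\mathbf v_i\rangle|^2=\|a^\flat\|^2\int\phi\,d\mu_\alpha+o(\|a\|^2).
\]
\end{theorem}

\begin{remark}
An arithmetic hypothesis is needed. For $a(n)=e(n\sqrt2)$ on $[1,X]$, the left side of \eqref{ls} is $O(Q^4)$ with an absolute constant, so Theorem \ref{T1} would fail for large $\alpha$. Exceptional values of $Q$ also occur. Let $a$ be a non-principal character to a prime modulus $r\asymp X^{1/4}$, and take $Q=r$. The fractions $b/r$ alone contribute $(1+o(1))N^2$ to \eqref{ls}, which violates the inequality of Corollary \ref{C}(i) when $\alpha>3/\pi^2$.
\end{remark}

\begin{proof}[Deduction of Corollary \ref{C}]
Part (i) follows from Theorem \ref{T1}(i) and Parseval's identity. For (ii) we may assume $X^\eps\le Q\le X^{1/2-\eps}$. Take either $a(p)=\log p$ on the primes in $(\sqrt X,X]$ and $\rho_q=\mu(q)/\varphi(q)$, or $a=\mu\mathbf 1_{[1,X]}$ and $\rho_q=0$. Put
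\[
E(b/q,\beta)=\sum_{1\le n\le X}\big(a(n)e(bn/q)-\rho_q\big)e(n\beta),
\]
and let $E_x$ be the part of this sum with $x<n\le x+N$. On GRH, expansion in characters and Gallagher's lemma give the standard estimate
\[
\sideset{}{^*}\sum_{b\bmod q}\int_{|\beta|\le\delta}|E(b/q,\beta)|^2d\beta\le q\delta X^{1+o(1)}\qquad(q\le\sqrt X,\ \delta\ge 1/X).
\]
Now $N^{-1}\sum_x|E_x|^2$ is the convolution of $|E|^2$ with the Fej\'er kernel. Hence
\begin{align*}
\frac1N\sum_x\sum_{b/q\in\FF_{Q/R}}|E_x(b/q,0)|^2&\le Q^2X^{1+o(1)}R^{-2},\\
\frac1N\sum_x\sum_{b/q\in\FF_{Q/R}}\int_{|\beta|\le1/(qQR)}|E_x(b/q,\beta)|^2d\beta&\le X^{1+o(1)}R^{-2}.
\end{align*}
Choose $R=X^{o(1)}$ so that these bounds are $o(Q^2X)$ and $o(X)$. For $\mu$, the fractions in $\FF_{Q/R}$ and the arcs $\MM$ are then negligible, and Theorem \ref{T1}(i) applies. For the primes, we use $\sum_{q\le Q/R}\mu^2(q)/\varphi(q)\sim\log Q$. For almost all $x$ this gives
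\[
\sum_{\theta\in\FF_{Q/R}}|S_x(\theta)|^2\sim N^2\log Q,\qquad\int_\MM|S_x|^2\sim N\log Q,
\]
and the case $q=1$ gives $\int_0^1|S_x|^2\sim N\log X$. Now apply Theorem \ref{T1}(ii).
\end{proof}

GRH is used only in this evaluation of the major arcs. Our method says nothing about one prescribed $Q$ or one prescribed interval, and we do not know whether exceptional $Q$ occur in case (P).

\subsection{Outline of the argument and plan of the paper}
Near a point $\theta$, the set $\FF_Q$ is described by a unimodular lattice, as in \cite{AC}. This lattice moves by the geodesic flow as $Q$ grows. We choose $\theta$ with density proportional to $|S(\theta)|^2$, and show that the lattice equidistributes, except for the times when it lies a power of $X$ deep in the cusp (Proposition \ref{E}).

The plan is modelled on Lindenstrauss's theorem \cite{Li} that positive entropy and Hecke recurrence force equidistribution; see also \cite{Ho,EFS} for measures on the circle. That theorem does not control the escape of mass, and we give a direct argument instead.

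In Section 2 we show that every set carrying much of $|S|^2$ contains two points related by a Hecke correspondence. In Section 3 we deduce, by the method of Bourgain and Lindenstrauss \cite{BL}, that the continued fraction of $\theta$ has positive entropy. In Section 4 the method of Bourgain and Gamburd \cite{BG} shows that products of independent blocks of partial quotients are almost uniform modulo the relevant integers. In Section 5 a pigeonhole argument, in the spirit of Tao's entropy decrement \cite{Ta}, finds a scale at which the blocks are nearly independent. It follows that for most $\theta$ \emph{every} Hecke neighbour of $\theta$ equidistributes. By Section 2, so do most $\theta$. The theorems are deduced in Section 6.

\section{Lattices and Hecke neighbours}

\subsection{The equidistribution statement}
Let $G=\SL_2(\R)$, $\Gamma=\SL_2(\Z)$, and
\[
u(\theta)=\begin{pmatrix}1&\theta\\0&1\end{pmatrix},\quad \bar u(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix},\quad d_t=\begin{pmatrix}e^{-t}&0\\0&e^t\end{pmatrix},\quad g_t(\theta)=u(\theta)d_t .
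\]
We always write $Q=e^t$ and $T=\frac12\log X$. Let $\sys(g)$ be the least sup norm of a non-zero vector in $\Z^2g$. Since
\[
(q,-b)g_t(\theta)=\big(q/Q,\ Q(q\theta-b)\big),
\]
we have $\theta\in\mm=\mm_t$ exactly when $\sys(g_t(\theta))>1/R$. For $\Gamma'$ of finite index in $\Gamma$, let $\vol$ be the invariant probability measure on $\Gamma'\backslash G$, and let $\langle F\rangle$ be the mean of a function $F$. Finally, put
\[
d\sigma(\theta)=\|a\|^{-2}|S(\theta)|^2d\theta\qquad(0<\theta<1).
\]

\begin{proposition}\label{E}
Let $a$ be of type {\rm (P)} or {\rm (M)}. Fix $\Gamma'$ and $F\in C_c(\Gamma'\backslash G)$. Let $\omega:[0,T]\to[-1,1]$ be measurable, possibly depending on $X$, and put
\[
I(\theta)=\bigg|\frac1T\int_0^T\omega(t)\big(F(g_t(\theta))-\langle F\rangle\big)\mathbf 1_{\mm_t}(\theta)\,dt\bigg| .
\]
Then $\int I\,d\sigma\to0$ as $X\to\infty$.
\end{proposition}

We will use the following standard facts. If $(D,m)=1$, the primitive integer matrices of determinant $D$ whose lower left entry is divisible by $m$ form one double coset of $\Gamma_0(m)$. It consists of at most $D^2$ cosets $\Gamma_0(m)\gamma$. Let $\mathsf T_DF(g)$ be the average of $F(\gamma g/\sqrt D)$ over these cosets. Then (see \cite{COU})
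\begin{equation}\label{hecke}
\|\mathsf T_DF-\langle F\rangle\|_2\ll D^{-1/5}\|F\|_2\qquad\big(F\in L^2(\Gamma_0(m)\backslash G)\big).
\end{equation}

\subsection{Sets with few neighbours}
For a set of primes $\PP$, let $\NN(\PP)$ be the set of primitive integer matrices $\gamma=\left(\begin{smallmatrix}r&b\\0&s\end{smallmatrix}\right)$ with $r,s>0$, whose determinant $D>1$ divides $(pp')^2$ for some distinct $p,p'\in\PP$. They act by $\gamma\theta=(r\theta+b)/s$, and
\begin{equation}\label{comm}
\gamma\,u(\theta)=u(\gamma\theta)\diag(r,s).
\end{equation}
Given a Borel set $B\subset(0,1)$, call $p\in\PP$ \emph{free} at $\theta\in B$ if $\gamma\theta\notin B$ for all $\gamma\in\NN(\PP)$ with $p\mid\det\gamma$. In case (M) we set $\eta=1/2$.

The next lemma is a relative of the Daboussi--K\'atai argument \cite{Ka}. It is the only property of $a$ used in the proof of Proposition \ref{E}.

\begin{lemma}\label{sieve}
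Fix $\delta>0$, and let $\PP\subset[X^\delta,X^\eta]$ contain at least two primes. For large $X$ and every $B$,
\[
\int_B\ \sum_{p\text{ \rm free at }\theta}\frac1p\ d\sigma(\theta)\le3 .
\]
\end{lemma}

\begin{proof}
Let $B_p$ be the set where $p$ is free. By the definition of freeness, the sets $B_p+b/p$, with $p\in\PP$ and $0<b<p$, are pairwise disjoint modulo $1$. So are the sets $pB_p$, and $\theta\mapsto p\theta \bmod 1$ is injective on $B_p$.

Put $S^{(p)}(\theta)=\sum_na(pn)e(n\theta)$. Since $\sum_{b\bmod p}S(\theta+b/p)=pS^{(p)}(p\theta)$, we have
\[
\frac1p|S(\theta)|^2\le2\sum_{0<b<p}|S(\theta+b/p)|^2+2p|S^{(p)}(p\theta)|^2 .
\]
Integrating over $B_p$ and summing over $p$ gives
\[
\sum_p\frac1p\int_{B_p}|S|^2\le2\|a\|^2+2\int_0^1\max_{p\in\PP}|S^{(p)}|^2 .
\]
In case (P) the last term vanishes. In case (M), $S^{(p)}(\theta)$ differs from $a(p)\sum_{n\le X/p}a(n)e(n\theta)$ by a sum over multiples of $p$, whose mean square is at most $X^{1+o(1)}p^{-2}$. By the Rademacher--Menshov inequality, the last integral is therefore at most $X^{1-\delta+o(1)}=o(\|a\|^2)$.
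\end{proof}

\section{Entropy of the continued fraction}

\subsection{Words and blocks}
A \emph{word} is a product of an even number of matrices $\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$, whose positive integers $c$ are its \emph{digits}. Words lie in $\Gamma$. Let $|w|$ be the lower right entry of $w$, which is its largest entry. There are at most $q$ words with $|w|=q$, and
\[
|w||w'|\le|ww'|\le2|w||w'|,\qquad|w(\xi)-w(0)|\le|w|^{-2}\quad(0\le\xi\le1).
\]
Let $M$ be a word with bottom row $(q',q)$, and let $\theta=M(\xi)$ with $0<\xi<1$. Direct calculation gives
\begin{equation}\label{cf}
u(\theta)=M\,u(\xi)\,\bar u(-q'/j)\,d_{-\log j},\qquad j=q+q'\xi\in[q,2q].
\end{equation}
The partial quotients of $q'/q$ are the digits of $M$ in reverse order. Write $q_n$ for the denominators of the convergents of a number. If the first $n$ partial quotients of $\xi$ are at most $Y$, then
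\begin{equation}\label{bad}
|x\xi-y|\ge\frac1{3Y|x|}\qquad(x,y\in\Z,\ 0<|x|<q_n).
\end{equation}

Fix a large constant $\Lambda$. For a large parameter $\ell$, put
\[
\kappa=(50\Lambda)^{-2},\qquad Y=e^{\kappa\ell},\qquad\PP(P)=\{p:P<p\le P^\Lambda\}.
\]
A word $w$ is \emph{tame} if its digits are at most $Y$ and $e^\ell Y^{-3}\le|w|\le e^\ell Y^3$.

Let $\theta$ be irrational, and let $M_t$ be the longest initial word of its continued fraction with $|M_t|\le e^t$. The $i$-th \emph{block} is $[i\ell,(i+1)\ell]$, and its word is
\[
W_i=W_i(\theta)=M_{i\ell}^{-1}M_{(i+1)\ell}.
\]
The \emph{gaps} of $\theta$ are the intervals $[\log q_n,\log q_{n+1}]$. Since $\|q_n\theta\|<1/q_{n+1}$,
\begin{equation}\label{gap}
\sys(g_t(\theta))\le e^{-s}\quad\text{if $t$ lies in a gap, at distance $\ge s$ from both endpoints.}
\end{equation}
The $i$-th block is \emph{shallow} if every gap meeting $[(i-1)\ell,(i+1)\ell]$ has length at most $\kappa\ell$. In that case $W_i$ is tame and $e^{i\ell}Y^{-2}\le|M_{i\ell}|\le e^{i\ell}$.

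\subsection{Disposing of the popular words}

\begin{lemma}\label{entropy}
Suppose that $\ell\gg\log X$ and $e^\ell\le X^\eta$. Let $\mathcal W$ be a set of at most $Y^{10}$ tame words. Let $B$ be the set of $\theta$ for which the $i$-th block is shallow and $W_i\in\mathcal W$. Then $\sigma(B)\ll1/\log\Lambda$ for large $X$, with an absolute constant.
\end{lemma}

\begin{proof}
Split each $w\in\mathcal W$ as a product of words $w_1w_2$ with $e^{\ell/2}\le|w_1|\le e^{\ell/2}Y^3$. For $\theta\in B$, apply \eqref{cf} to $M=M_{i\ell}w_1$, and write the result as $u(\theta)=M\mathbf k\,d_{-\log j}$. The matrix $\mathbf k=\mathbf k(\theta)$ is bounded. It is determined by $W_i$ up to $O(e^{-0.9\ell})$, because $w_2$ approximates $\xi$ and $w_1$ approximates $q'/q$. Also $|\log j-(i+\frac12)\ell|\le4\kappa\ell$.

Put $P_1=Y$, $H_1=P_1^{9\Lambda}$, $P_2=H_1^3$ and $H_2=P_2^{9\Lambda}$, so that $H_2\le e^{\ell/10}$. Fix $\theta\in B$. For $\nu=1,2$, let $\mathcal A_\nu$ be the set of integer matrices $Z$, with entries bounded by $H_\nu$, such that the off-diagonal entries of $\mathbf k^{-1}Z\mathbf k$ are bounded by $e^{-\ell/2}$. For $Z,Z'\in\mathcal A_2$, the integer matrix $ZZ'-Z'Z$ is $O(H_2e^{-\ell/2})$, so it vanishes.

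Call $p\in\PP(P_\nu)$ \emph{inert} if every $Z\in\mathcal A_\nu$ with $p\mid\det Z$ vanishes modulo $p$. We claim that, for at least one $\nu$,
\begin{equation}\label{inert}
\sum_{p\in\PP(P_\nu)\text{ inert}}\frac1p\ge\frac12\log\Lambda-O(1).
\end{equation}
If $\mathcal A_1$ consists of scalars, this holds with $\nu=1$. Otherwise, take a non-scalar $Z_0\in\mathcal A_1$, and let $d$ be the discriminant of its characteristic polynomial. The upper right entry of $\mathbf k^{-1}Z_0\mathbf k$ is $(1,-\xi)Z_0(\xi,1)^{\mathsf T}$. This is a non-zero integer polynomial in $\xi$, with discriminant $d$ and coefficients $O(H_1)$. If $d$ were a square, it would split into two integer factors of degree at most one. By \eqref{bad} its value would then be $\gg(YH_1)^{-2}$, which is too large. So $d$ is not a square.

If $(\frac dp)=-1$, the centralizer of $Z_0$ modulo $p$ is a field, so $p$ is inert. For a real non-principal character $\chi$ of modulus at most $y$, one has $\sum_{y<p\le z}\chi(p)/p\le O(1)$ \cite[Lemmas 3.2 and 4.1]{Kou}. Since $4|d|\le P_2$, this proves \eqref{inert} with $\nu=2$.

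We now show that few inert primes fail to be free. Let $\gamma\in\NN(\PP(P_\nu))$ and $\theta'=\gamma\theta\in B$. By \eqref{comm}, the primitive integer matrix $\beta=M'^{-1}\gamma M$ satisfies
\[
\beta\,\mathbf k(\theta)=\mathbf k(\theta')\diag(rj'/j,\ sj/j').
\]
The diagonal entries are at most $P_\nu^{4\Lambda}Y^8$. Hence, if $\gamma_1\theta$ and $\gamma_2\theta$ lie in $B$ and have the same word $W_i$, then $Z=\operatorname{adj}(\beta_1)\beta_2$ lies in $\mathcal A_\nu$. A prime dividing $\det\gamma_2$ but not $\det\gamma_1$ divides $\det Z$ but not $Z$, so it is not inert. Each word of $\mathcal W$ therefore accounts for at most two inert primes that are not free.

Thus at most $2Y^{10}$ inert primes are not free. They exceed $Y$, so their reciprocals sum to $O(1)$. The result follows from \eqref{inert} and Lemma \ref{sieve}, applied to $\PP(P_1)$ and to $\PP(P_2)$.
\end{proof}

\subsection{Escape from subgroups}

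\begin{lemma}\label{subgroup}
If $\ell$ is large and $p>e^{30\ell}$, then at most $Y^8$ tame words reduce into any one coset of a proper subgroup of $\SL_2(\F_p)$.
\end{lemma}

\begin{proof}
By Dickson's classification, a proper subgroup has a subgroup of index at most $120$ which is triangularizable over $\overline{\F}_p$. It suffices to prove the bound $O(Y^7)$ for a coset of such a group.

Let $w_0$ be one of the words, and consider the elements $w_0^{-1}w$, whose entries are at most $e^{3\ell}$. The commutator of any two has trace $2$ modulo $p$, hence trace $2$. So any two have a common eigenvector, which for elements of $\Gamma$ implies that they commute. If one of them is elliptic or hyperbolic, its centralizer has $O(\ell)$ elements of this size.

Otherwise they all fix a primitive column vector $v=(x,y)^{\mathsf T}$ up to sign, so that $wv=\pm v'$ with $v'$ independent of $w$. Two words with the same sign differ by an integer multiple of a fixed matrix of sup norm $\|v\|\|v'\|$. If $(q',q)$ is the bottom row of $w$, then $\|v'\|\ge\max(1,|q'x+qy|)$. Applying \eqref{bad} to $q'/q$ when $0<|x|<q$, we find in all cases that
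\[
\|v\|\|v'\|\ge q/(3Y)\gg e^\ell Y^{-4}.
\]
The entries of a tame word are at most $e^\ell Y^3$, so there are $O(Y^7)$ words.
\end{proof}

\section{Products of words modulo $D$}

Write $G_D=\SL_2(\Z/D\Z)$. In this section $C$ denotes varying absolute constants, and symmetric sets contain the identity. We use three known results.
\begin{itemize}
\item[(a)] (Helfgott \cite{He}, in the form of \cite{Kow}.) There is an absolute $c_0>0$ such that every symmetric generating set $B$ of $G_p$ satisfies $B^3=G_p$ or $|B^3|\ge|B|^{1+c_0}$.
\item[(b)] (Bourgain--Gamburd \cite{BG}, in the form of \cite[\S3]{Va}.) Let $\nu,\nu'$ be probability measures on a finite group, let $K>2$, and suppose that $\|\nu*\nu'\|_2>K^{-1}\|\nu\|_2^{1/2}\|\nu'\|_2^{1/2}$. Then there are a symmetric set $B$ and an element $g$ with $|B|\le K^C\|\nu\|_2^{-2}$, $|B^3|\le K^C|B|$ and $\nu(gB)\ge K^{-C}$.
\item[(c)] (Ruzsa.) If $B$ is symmetric and $|B^3|\le K|B|$, then $|B^n|\le K^{n-2}|B|$ for $n\ge3$.
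\end{itemize}

\begin{lemma}\label{generation}
Let $D$ divide $(pp')^2$, where $p,p'\ge7$ are distinct primes. If a symmetric set $B\subset G_D$ maps onto $G_l$ for each prime $l\mid D$, then $B^C=G_D$.
\end{lemma}

\begin{proof}
The set $B$ generates $G_D$, by Goursat's lemma and \cite[IV.3.4, Lemma 3]{Se}. We add the prime factors of $D$ one at a time. Suppose that $B^n$ maps onto $G_{D'}$ and that $D'l\mid D$. Work in $G_{D'l}$, and let $H$ be the kernel of reduction to $G_{D'}$. By Schreier's lemma, $B^{2n+1}\cap H$ generates $H$. The group $H$ is $G_l$ or $\mathfrak{sl}_2(\F_l)$, and conjugation acts on it through $G_l$.

In the first case $B^{2n+3}$ contains a non-central conjugacy class of $H$. This class generates $H$ and has at least $l$ elements, so by (a) a bounded power of $B$ contains $H$.

In the second case $B^{2n+3}$ contains a non-zero adjoint orbit and its negative. Choose $Z$ in this orbit with $Z_{21}\ne0$. Then
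\[
u(s)Zu(-s)+u(-s)Zu(s)-2Z=-2s^2Z_{21}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right).
\]
Every element of $\F_l$ is a sum of two squares, so a bounded power of $B$ contains a line of $H$. Three conjugates of this line span $H$.

In both cases a bounded power of $B$ maps onto $G_{D'l}$. There are at most four steps.
\end{proof}

Call a measure \emph{diffuse} if it has mass at most $1$, is supported on tame words, and gives each word mass at most $Y^{-10}$.

\begin{lemma}\label{flat}
For every $\zeta>0$ there is $k=k(\Lambda,\zeta)$ such that the following holds for large $\ell$. Let $D$ be the determinant of an element of $\NN(\PP(e^{30\ell}))$. Consider a convolution of measures of mass at most $1$ on $G_D$, at least $k$ of which are reductions of diffuse measures. Its $\ell^2$ norm is at most $e^{\zeta\ell}|G_D|^{-1/2}$.
\end{lemma}

\begin{proof}
By adding multiples of the uniform measure, we may assume that all the factors have mass $1$. Let $K=e^{\zeta'\ell}$, with $\zeta'$ small in terms of $\kappa$ and $\zeta$.

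Suppose that $\nu$ is a convolution with at least one diffuse factor, and that the hypothesis of (b) holds. After conjugating $B$ and changing $g$, that factor gives $gB$ mass at least $K^{-C}$. We claim that $|B|\ge K^{-C}|G_D|$. This is clear if half of the mass comes from the added uniform measure. Otherwise $gB$ contains the reductions of at least $Y^9$ tame words.

Let $\pi$ be reduction modulo a prime $p\mid D$. These words remain distinct modulo $p$, so $|\pi(B)|\ge Y^9$. By Lemma \ref{subgroup}, $\pi(B)$ generates $G_p$. By (c),
\[
|\pi(B^3)|\,|B^2\cap\ker\pi|\le|B^5|\le K^C|B|\le K^C|\pi(B)|\,|B^2\cap\ker\pi| .
\]
So (a) forces $\pi(B^3)=G_p$. Lemma \ref{generation} and (c) now prove the claim.

Consequently, for every $\nu'$,
\[
\|\nu*\nu'\|_2\le\max\big(K^{-1}\|\nu\|_2^{1/2}\|\nu'\|_2^{1/2},\ K^C|G_D|^{-1/2}\big).
\]
By induction, a convolution with $2^n$ diffuse factors has norm at most $\max(K^{-n},K^C|G_D|^{-1/2})$. Since $|G_D|\le e^{360\Lambda\ell}$, a bounded $n$ suffices.
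\end{proof}

\section{Equidistribution of the Fourier mass}

In this section we prove Proposition \ref{E}. We may assume that $F$ is smooth and that $F_0=F-\langle F\rangle$ is bounded by $1$. We extend $\omega$ by zero to $\R$. Fix a small $\eps>0$, and take $\Lambda=e^{1/\eps}$. The scale $\ell\asymp T$ will be chosen in \S\ref{scale}. Put $\PP=\PP(e^{30\ell})$, so that the determinants occurring in $\NN(\PP)$ satisfy
\[
e^{30\ell}<D\le e^{120\Lambda\ell}.
\]

\subsection{Atypical lattices}
Fix $F_1\in C_c^\infty(\Gamma\backslash G)$ with $0\le F_1\le1$ and $\langle F_1\rangle>1-\eps$. Let $E\subset\Gamma\backslash G$ be the set of $\Gamma g$ such that either
\[
\int_0^\ell F_1(gd_s)\,ds<(1-2\eps)\ell,
\]
or, for some $M\in\Gamma$ and $\tau\in\R$,
\[
\Big|\int_0^\ell\omega(\tau+s)F_0(Mgd_s)\,ds\Big|>\eps\ell .
\]
Let $U$ be the ball of radius $e^{-3\ell}$ about the identity in $G$. Replacing $g$ by an element of $gU$ changes both integrals by $o(1)$. Changing $\tau$ by $h$ changes the second by $O(|h|\ell)$, as one sees by shifting the variable $s$. So it suffices to test $O_\eps(T)$ values of $\tau$ and finitely many $M$. The large deviation bound of Lemma \ref{LD} then gives
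\[
\vol(EU)\le e^{-c\ell}
\]
for large $X$, where $c\in(0,1)$ depends only on $F$, $F_1$ and $\eps$.

Let $\beta$ be a primitive integer matrix of determinant $D$, and let $w$ be a word. Call $(\beta,w)$ \emph{bad} if $\Gamma\beta u(w(0))/\sqrt D\in E$. For fixed $w$, the proportion of bad cosets $\Gamma\beta$ is at most the mean of $\mathsf T_D\mathbf 1_{EU}$ over $u(w(0))U$. By \eqref{hecke} and Cauchy--Schwarz, this is at most
\begin{equation}\label{fewbad}
\vol(EU)+O(D^{-1/5}e^{9\ell/2})\le2e^{-c\ell}.
\end{equation}
The group $\Gamma$ permutes these cosets transitively, and it acts through $G_D$. So \eqref{fewbad} also bounds, for fixed $\beta$ and $w$, the proportion of $M\in G_D$ for which $(\beta M,w)$ is bad.

\subsection{Choice of the scale}\label{scale}
Take $k$ from Lemma \ref{flat} with $\zeta=c/10$, and put $c_1=c\eps/(10k)$. Let $J$ be an integer, large in terms of $\eta$ and all the preceding constants.

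For $n\ge0$ put $\ell_n=TJ^{-n}$. Regard the words at scale $\ell_n$ as random variables under $\sigma$, and set
\[
h_n=\frac1T\sum_{0\le i<J^n}\mathbf H(W_i),
\]
where $\mathbf H$ is Shannon entropy. A word at one scale is the product of $J$ words at the next, so $h_n$ is non-decreasing. Since $\sum_w|w|^{-3}<2$, Gibbs' inequality gives $\mathbf H(W_i)\le3\int\log|W_i|\,d\sigma+1$. Also $\sum_i\log|W_i|\le T$. Hence $h_n\le4$ for bounded $n$ and large $X$.

Let $v_n$ be the measure, for $d\sigma\,dt/T$, of the set of $(\theta,t)$ such that $t\in[0,T]$ lies in a gap with length in $(\kappa\ell_n,J\ell_n]$. Since $J>1/\kappa$, we have $\sum_nv_n\le2$. There is therefore an $n\ge1$, bounded independently of $X$, with
\begin{equation}\label{pigeon}
h_n-h_{n-1}+v_n\le\eps\min(\kappa,c_1).
\end{equation}
We take $\ell=\ell_n$. As $J$ is large, all primes in $\PP$ are at most $X^\eta$.

Call a word $w$ \emph{rare} for the $i$-th block if it is tame and $\sigma(W_i=w)\le Y^{-10}$. For a given $\theta$, call a block \emph{good} if it is shallow and its word is rare. Call it \emph{deep} if it lies in a gap, at distance at least $61\Lambda\ell$ from both endpoints.

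A block that is neither shallow nor deep is within $\ell$ of a gap with length in $(\kappa\ell,J\ell]$, or within $O(\Lambda\ell)$ of an endpoint of a longer gap. The mean proportion of such blocks is $O(v_n/\kappa+\Lambda/J)=O(\eps)$. For each block, at most $Y^{10}$ tame words are not rare. By Lemma \ref{entropy}, the mean proportion of blocks that are neither good nor deep is therefore $O(\eps)$.

\subsection{Disposing of the exceptional strings}
Group the blocks into \emph{strings} of $J$ consecutive blocks, and number the blocks of a given string from $1$ to $J$. Call $(w_1,\dots,w_J)$ \emph{exceptional} if there are a primitive matrix $\beta$, with determinant occurring in $\NN(\PP)$, and at least $\eps J$ indices $i$ such that $w_i$ is rare and $(\beta w_1\cdots w_{i-1},w_i)$ is bad.

Suppose first that the $w_i$ are independent, each with the law of $W_i$. There are at most $e^{360\Lambda\ell}$ cosets $\Gamma\beta$ and $2^J$ sets of indices. Fix these, and cut the set of indices into runs $i_1<\dots<i_{k+1}$ of $k+1$ consecutive members.

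Condition on the words before $i_1$ and on $w_{i_{k+1}}$. The law of a word, restricted to rare words, is diffuse. By Lemma \ref{flat}, \eqref{fewbad} and Cauchy--Schwarz, the probability that $w_{i_1},\dots,w_{i_k}$ are rare and the pair at $i_{k+1}$ is bad is at most
\[
e^{c\ell/10}(2e^{-c\ell})^{1/2}\le e^{-c\ell/3}.
\]
Multiplying over the runs, we find that independent words are exceptional with probability at most
\[
2^Je^{360\Lambda\ell}\exp\Big(-\frac{c\ell}3\Big\lfloor\frac{\eps J}{k+1}\Big\rfloor\Big)\le e^{-c_1J\ell}.
\]

The relative entropy of the true joint law with respect to the independent one is
\[
\mathcal C=\sum_i\mathbf H(W_i)-\mathbf H(W_1,\dots,W_J)\le\sum_i\mathbf H(W_i)-\mathbf H(W_1\cdots W_J).
\]
By \eqref{pigeon}, its average over the strings is at most $\eps c_1J\ell$. An event of probability $\rho$ under the independent law has true probability at most $(\mathcal C+\log2)/\log(1/\rho)$. So the mean proportion of exceptional strings under $\sigma$ is $O(\eps)$.

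\subsection{Conclusion}
Let $\Theta$ be the set of $\theta$ for which all but a proportion $\sqrt\eps$ of the blocks are good or deep, and lie in non-exceptional strings. Then $\sigma(\Theta)=1-O(\sqrt\eps)$. We claim that
\begin{equation}\label{allneighbours}
I(\gamma\theta)\le C\sqrt\eps\qquad\text{for all }\theta\in\Theta,\ \gamma\in\NN(\PP).
\end{equation}
By \eqref{comm}, $g_{t+\tau}(\gamma\theta)=\gamma g_t(\theta)/\sqrt D$ for some $\tau$ with $|\tau|\le60\Lambda\ell\le\eps T$. So we may split the integral defining $I(\gamma\theta)$ along the blocks of $\theta$, shifted by $\tau$.

On a deep block, \eqref{gap} and the inclusion $D\Z^2\subset\Z^2\gamma$ give
\[
\sys(g_{t+\tau}(\gamma\theta))\le\sqrt D\,e^{-61\Lambda\ell}\le1/R,
\]
because $R=X^{o(1)}$. The integrand therefore vanishes.

On a good block, apply \eqref{cf} with $M=M_{i\ell}$. Then $\log j=i\ell+O(\kappa\ell)$, and for $\kappa\ell\le s\le(1-4\kappa)\ell$,
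\[
g_{\tau+\log j+s}(\gamma\theta)=D^{-1/2}\gamma M_{i\ell}\,u(W_i(0))\,d_s\,(1+o(1)).
\]
If $(\gamma M_{i\ell},W_i)$ is not bad, the definition of $E$ shows that the block contributes $O(\eps\ell)$. Here the condition on $F_1$ allows us to remove the factor $\mathbf 1_{\mm_t}$. In a non-exceptional string, fewer than $\eps J$ good blocks give a bad pair. This proves \eqref{allneighbours}.

Now let $B=\{\theta\in\Theta:I(\theta)>C\sqrt\eps\}$. By \eqref{allneighbours}, every prime of $\PP$ is free at every point of $B$. Lemma \ref{sieve} gives $\sigma(B)\ll1/\log\Lambda=\eps$. Hence $\int I\,d\sigma\ll\sqrt\eps$ for large $X$, and Proposition \ref{E} follows.\qed

\section{Asymptotic formulas for the large sieve}

\subsection{Passing to individual values of $Q$}
Fix $m\ge1$. Let $\Psi_Q$ be a uniformly bounded family of real functions on $\R/\Z$, possibly depending on $X$. We say that it has \emph{local limit} $\Psi:\Gamma_0(m)\backslash G\to\R$ if, for almost every $y$, we have $\Psi_Q(\theta)\to\Psi(y)$ whenever $X,Q\to\infty$ and $\Gamma_0(m)g_t(\theta)\to y$.

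\begin{proposition}\label{local}
Suppose that $\Psi_Q$ has local limit $\Psi$.

{\rm (i)} In both cases {\rm (P)} and {\rm (M)}, $\int_\mm(\Psi_Q-\langle\Psi\rangle)\,d\sigma=o(1)$ for almost all $Q$.

{\rm (ii)} In case {\rm (P)}, for almost all $Q$,
\[
\sum_{n:\,a(n)\ne0}\Big|\int_\mm(\Psi_Q(\theta)-\langle\Psi\rangle)S(\theta)e(-n\theta)\,d\theta\Big|^2=o(\|a\|^2).
\]
\end{proposition}

\begin{proof}
Let $\nu_X$ be the image of $\mathbf 1_{\mm_t}(\theta)\,d\sigma\,dt/T$ under $(\theta,t)\mapsto\Gamma_0(m)g_t(\theta)$. Consider a sequence of $X$ along which its mass tends to some $\rho$. By Proposition \ref{E} with $\omega=1$, we have $\nu_X\to\rho\vol$ weakly, with no loss of mass.

Choose a real $F\in C_c(\Gamma_0(m)\backslash G)$ with $\langle F\rangle=0$ and $\|\Psi-\langle\Psi\rangle-F\|_2\le\eps$. Put $F_t(\theta)=F(g_t(\theta))$; for large $X$ this vanishes on $\MM$. The extended continuous mapping theorem gives
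\[
\limsup_{X\to\infty}\frac1T\int_0^T\!\!\int\big|(\Psi_Q-\langle\Psi\rangle)\mathbf 1_{\mm_t}-F_t\big|^2d\sigma\,dt\le\eps^2 .
\]
So it suffices to treat $F_t$, in the mean over $t$. Part (i) follows from Proposition \ref{E}, with $\omega(t)$ the sign of $\int F_t\,d\sigma$.

For (ii), fix a finite set $\PP$ of primes not dividing $m$, with least element $p_0$, and put $L=\sum_{p\in\PP}1/p$. On the support of $a$ we have $\sum_{p\in\PP}(\mathbf 1_{p\mid n}-1/p)=-L$. By Parseval's identity,
\begin{equation}\label{tk}
L^2\sum_{a(n)\ne0}\Big|\int_0^1F_t(\theta)S(\theta)e(-n\theta)\,d\theta\Big|^2\le\int_0^1\Big|\sum_{p\in\PP}\frac1p\sum_{0<b<p}(F_tS)\Big(\theta+\frac bp\Big)\Big|^2d\theta .
\end{equation}
We expand the square and average over $t$. Let $r=b/p$ and $r'=b'/p'$, and let $d$ be the denominator of $r'-r$. The function $F(g)F(u(r'-r)g)$ is compactly supported on a finite cover, and its mean is $\varkappa_d=\langle F\cdot\mathsf T_{d^2}F\rangle$. Let $\rho(\theta)$ be the proportion of $t\in[0,T]$ with $\theta\in\mm_t$. By Proposition \ref{E},
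\[
\frac1T\int_0^TF_t(\theta+r)F_t(\theta+r')\,dt-\varkappa_d\,\rho(\theta+r)\longrightarrow0
\]
in $L^2$ of the measure $d\sigma(\theta+r)$.

Here $\rho(\theta+r)$ may be replaced by $\rho(\theta)$. Indeed, translation by $r$ changes $\sys$ by a bounded factor. The times at which $R^{-2}<\sys\le R^{-1/2}$ are negligible, by the first paragraph applied with $R^2$ in place of $R$.

Now use Cauchy--Schwarz on the errors, together with the identity $\sum_{0<b<p}S(\theta+b/p)=-S(\theta)$. Up to $o(\|a\|^2)$, the mean of the right side of \eqref{tk} is
\[
\int_0^1\rho(\theta)\bigg(\sum_p\frac{\varkappa_1-\varkappa_p}{p^2}\sum_{0<b<p}\Big|S\Big(\theta+\frac bp\Big)\Big|^2+\Big(\sum_p\frac{\varkappa_p}{p^2}+\sum_{p\ne p'}\frac{\varkappa_{pp'}}{pp'}\Big)|S(\theta)|^2\bigg)d\theta .
\]
By \eqref{hecke} this is $\ll_F(L+L^2p_0^{-4/5})\|a\|^2$. We can take $p_0$ and $L$ arbitrarily large, so (ii) follows.
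\end{proof}

\subsection{Summing over Farey fractions}\label{farey}
We prove Theorem \ref{T1} in a slightly more general form. Fix $\delta\in(0,1]$ and $m\ge1$. Let $\FF$ be the set of fractions in $\FF_{\delta Q}\setminus\FF_{Q/R}$ with denominator coprime to $m$, and redefine
\[
\Delta_x=\sum_{\xi\in\FF}|S_x(\xi)|^2-|\FF|\int_\mm|S_x|^2 .
\]
Theorem \ref{T1} is the case $\delta=m=1$, since $|\FF_{Q/R}|=o(Q^2)$.

Take a real even $\psi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Expanding $|S_x|^2$ gives $\Delta_x=N\int_0^1|S_x|^2\Psi_Q$, where
\[
\Psi_Q(\theta)=\sum_{\xi\in\FF+\Z}\widehat\psi\big(N(\theta-\xi)\big)-\frac{|\FF|}N\mathbf 1_\mm(\theta).
\]
The fractions are $Q^{-2}$-separated, so $\Psi_Q$ is bounded and the tails of the sum are uniformly small. For fixed $v$, the family $\Psi_Q(\theta+v/N)$ therefore has the local limit
\[
g\mapsto\sum\widehat\psi(\alpha y_2/y_1+v)-\lim|\FF|/N .
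\]
The sum is over the vectors $(y_1,y_2)=(q,-b)g$ with $(q,bm)=1$ and $0<y_1\le\delta$. The lattices with a non-zero vector on $y_1=0$ or $y_1=\delta$ form the excluded null set.

Suppose that $\sys(g_t(\theta))\le R^{-2}$. Then $\theta+v/N\in\MM$, and every $\xi\in\FF+\Z$ satisfies $Q^2|\theta-\xi|\ge R^2-1$. So $\Psi_Q(\theta+v/N)=o(1)$ at such points. We may therefore apply Proposition \ref{local} with $R^2$ in place of $R$, and extend the integrals to the whole circle. Moreover $\int_0^1\Psi_Q=o(1)$. Part (i), applied to $a=\mathbf 1_{\{1\}}$, then shows that the local limit has mean zero.

With $K_N$ the Fej\'er kernel,
\[
\frac1{N^2\|a\|^2}\sum_x\Delta_x=\int_{|v|\le N/2}\frac{K_N(v/N)}N\int\Psi_Q\Big(\theta+\frac vN\Big)d\sigma(\theta)\,dv .
\]
Since $K_N(v/N)/N\ll(1+v^2)^{-1}$, Theorem \ref{T1}(i) follows from Proposition \ref{local}(i) and dominated convergence.

For part (ii), let $\epsilon_x$ be the sign of $\Delta_x$. Put
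\[
k_n(h)=\frac1N\sum_{x:\ n,\,n+h\in(x,x+N]}\epsilon_x,\qquad \widehat k_n(\beta)=\sum_hk_n(h)e(h\beta).
\]
The function $k_n$ is supported on $|h|<N$ and is $N^{-1}$-Lipschitz. By Parseval's identity,
\[
\int_{-1/2}^{1/2}|\widehat k_n(\beta)|^2(1+N^2\beta^2)\,d\beta\ll N .
\]
Write $z_\beta(n)=\int_0^1\Psi_Q(\theta+\beta)S(\theta)e(-n\theta)\,d\theta$. Fourier inversion and Cauchy--Schwarz give
\begin{align*}
\frac1{N^2}\sum_x|\Delta_x|&=\int_{-1/2}^{1/2}\sum_n\overline{a(n)}\,\widehat k_n(\beta)z_\beta(n)\,d\beta\\
&\ll\|a\|\bigg(\int_{|v|\le N/2}\ \sum_{a(n)\ne0}|z_{v/N}(n)|^2\frac{dv}{1+v^2}\bigg)^{1/2}.
\end{align*}
By Proposition \ref{local}(ii) and dominated convergence, the mean of this over $t$ is $o(\|a\|^2)$. This proves Theorem \ref{T1}.\qed

\subsection{Summing over primitive characters}
We now prove Theorem \ref{T2}. Put
\[
U_x(r)=\sideset{}{^*}\sum_{b\bmod r}\Big(|S_x(b/r)|^2-\int_\mm|S_x|^2\Big).
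\]
The support of $a$ is coprime to every $q\le Q$. For $(nn',q)=1$, orthogonality gives
\[
\frac q{\varphi(q)}\ \sideset{}{^*}\sum_{\chi\bmod q}\chi(n)\overline{\chi(n')}=\sum_{\substack{rm=q\\(r,m)=1}}\frac{\mu(m)}{\varphi(m)}\ \sideset{}{^*}\sum_{b\bmod r}e\Big(\frac{b(n-n')}r\Big).
\]
So the term of modulus $q$ in Theorem \ref{T2} is the same combination of the $U_x(r)$. We measure contributions by summing absolute values over $x$ and dividing by $NQ^2\|a\|^2$.

Fix a small $\eps>0$. By the usual Gauss sum argument, the weighted sum of squares over primitive characters modulo $q$ is at most $\sum_b^*|S_x(b/q)|^2$. By \S\ref{farey} with $\delta=\eps$, the moduli $Q/R<q\le\eps Q$ contribute $O(\eps^2)$. The remaining moduli give $\sum_rw(r)U_x(r)$, where
\[
w(r)=\sum_{\substack{\eps Q/r<m\le Q/r\\(m,r)=1}}\frac{\mu(m)}{\varphi(m)}\ll\log\frac1\eps .
\]

Let $R_1=\exp\sqrt{\log X}$. We claim that $w(r)=o(1)$ for $r\le Q/R_1$. Write $\mathbf 1_{(m,r)=1}\,m\mu(m)/\varphi(m)=(\mu*g)(m)$, where $g(p^j)=1$ if $p\mid r$ and $g(p^j)=-1/(p-1)$ otherwise. Then
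\[
\sum_d|g(d)|\,d^{-1+1/\log\log X}\ll(\log\log X)^{O(1)}.
\]
Use the prime number theorem for $d\le R_1^{1/2}$, and the boundedness of the partial sums of $\mu(n)/n$ for larger $d$. This proves the claim.

By \eqref{ls}, the terms with $r\le Q/R_1$ contribute $o(1)$. By \S\ref{farey} with $R_1$ in place of $R$, those with $Q/R_1<r\le\eps Q$ contribute $O(\eps^2\log\frac1\eps)$. What is left is
\[
\sum_{m<1/\eps}\frac{\mu(m)}{\varphi(m)}\sum_{\substack{\eps Q<r\le Q/m\\(r,m)=1}}U_x(r).
\]
Each inner sum is a difference of two of the quantities $\Delta_x$ of \S\ref{farey}, so it contributes $o(1)$ for almost all $Q$. Letting $\eps\to0$ proves Theorem \ref{T2}.\qed

\subsection{Eigenvectors}
Finally we prove Theorem \ref{T3}. By \eqref{ls} and polynomial approximation, we may take $\phi(\lambda)=\lambda^k$ with $k\ge1$. Put $\mathbf e_\theta=(e(-n\theta))_{1\le n\le N}$. By Parseval's identity in $x$, the left side of the theorem equals $\int_\mm|S|^2\Psi_Q$, where now
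\[
\Psi_Q(\theta)=\frac1N\big\langle(A^\star A/N)^k\mathbf e_\theta,\mathbf e_\theta\big\rangle=\big\langle(AA^\star/N)^{k-1}\mathbf z,\mathbf z\big\rangle,\qquad\mathbf z=A\mathbf e_\theta/N .
\]

Suppose that $\Gamma g_t(\theta)$ tends to a lattice with no non-zero vector on $y_1=0$ or $y_1=1$. Using a convergent basis, index the fractions in $(\theta-\frac12,\theta+\frac12]$ by primitive vectors of $\Z^2$. Each entry of $\mathbf z$ and of $AA^\star/N$ then converges. These entries are $O((1+N\|\xi-\theta\|)^{-1})$ and $O((1+N\|\xi-\xi'\|)^{-1})$ respectively. By the separation of the fractions, $\mathbf z$ and each column of $AA^\star/N$ converge in $\ell^2$. The operators $AA^\star/N$ are uniformly bounded, so they converge strongly. Hence $\Psi_Q$ has a local limit $\Psi$.

Proposition \ref{local}(i) gives, for almost all $Q$,
\[
\int_\mm|S|^2\Psi_Q=\langle\Psi\rangle\|a^\flat\|^2+o(\|a\|^2).
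\]
To identify $\langle\Psi\rangle$, take $a=\mathbf 1_{\{1\}}$. The set $\MM$ has measure $o(1)$, and $\int_0^1\Psi_Q=N^{-1}\operatorname{Tr}(A^\star A/N)^k$. By \cite{BR} this tends to $\int\lambda^k\,d\mu_\alpha$. This proves Theorem \ref{T3}.\qed

\section{Appendix: a large deviation bound}

The following estimate is of a standard kind. We include a proof, using a height function as in \cite{EMM}, because we need uniformity in the weight.

\begin{lemma}\label{LD}
Let $F\in C_c^\infty(\Gamma'\backslash G)$ and $\eps>0$. There is $c>0$ such that, for all large $\ell$ and all measurable $\omega$ with $|\omega|\le1$,
\[
\vol\Big\{y:\Big|\int_0^\ell\omega(s)\big(F(yd_s)-\langle F\rangle\big)ds\Big|>3\eps\ell\Big\}\le e^{-c\ell}.
\]
\end{lemma}

\begin{proof}
We may assume that $\eps<1$ and that $F_0=F-\langle F\rangle$ is bounded by $1$. The function $V=\sys^{-1/2}$ is proper and integrable. For a non-zero vector $z$,
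\[
\int_0^1\|zu(v)d_L\|^{-1/2}dv\ll e^{-L/2}\|z\|^{-1/2}.
\]
A unimodular lattice has at most one very short primitive vector, up to sign. So there are constants $L_0$ and $C_0$ with $\int_0^1V(yu(v)d_{L_0})\,dv\le V(y)/2+C_0$.

Iterate this $n$ times, using $d_Lu(v)=u(e^{-2L}v)d_L$. For $L=nL_0$ we obtain a random variable $v\in[0,2]$, with density at most $1$, such that
\[
\mathbb E\,V(yu(v)d_L)\le2^{-n}V(y)+2C_0 .
\]

Let $Z_i(y)=\big|L^{-1}\int_0^L\omega(iL+s)F_0(yd_s)\,ds\big|$. The geodesic flow is mixing, so $\|Z_i\|_2\to0$ as $L\to\infty$, uniformly in $\omega$ and $i$. If $h$ is lower triangular and within $\delta$ of the identity, then $Z_i(yh)=Z_i(y)+O(\delta)$. Hence $\mathbb E\,Z_i(yu(v))\to0$ uniformly for $y$ in compact sets.

Put $\mathcal V=1+\eps V/(10C_0)$, and fix $L$ large. Treating $\mathcal V(y)\ge7$ and $\mathcal V(y)<7$ separately, we get
\[
\mathbb E\big[e^{Z_i(yu(v))}\,\mathcal V(yu(v)d_L)\big]\le e^\eps\,\mathcal V(y)\qquad\text{for all }y .
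\]
Let $y_0$ have law $\vol$, let the $v_i$ be independent copies of $v$, and put $y_{i+1}=y_iu(v_i)d_L$. With $k=\lfloor\ell/L\rfloor$, iteration and Markov's inequality show that $\sum_{i<k}Z_i(y_iu(v_i))\le2\eps k$ outside an event of probability $O(e^{-\eps k})$.

The point $y=y_0u(\sum_{i\ge0}v_ie^{-2iL})$ also has law $\vol$. For $0\le s\le L$ it satisfies
\[
yd_{iL+s}=y_iu(v_i)d_s\,u\big(O(e^{2s-2L})\big).
\]
Outside the event above, its integral is therefore at most $2\eps\ell+O(k+L)\le3\eps\ell$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} J. Athreya and Y. Cheung, \emph{A Poincar\'e section for the horocycle flow on the space of lattices}, IMRN (2014).
\bibitem{BR} F. P. Boca and M. Radziwi\l\l, \emph{Limiting distribution of eigenvalues in the large sieve matrix}, J. Eur. Math. Soc. 22 (2020); arXiv:1609.05843.
\bibitem{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $\SL_2(\F_p)$}, Ann. of Math. 167 (2008).
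\bibitem{BL} J. Bourgain and E. Lindenstrauss, \emph{Entropy of quantum limits}, Comm. Math. Phys. 233 (2003).
\bibitem{CLLR} V. Chandee, Y. Lee, S.-C. Liu and M. Radziwi\l\l, \emph{Simple zeros of primitive Dirichlet $L$-functions and the asymptotic large sieve}, Q. J. Math. 65 (2014).
\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, \emph{Hecke operators and equidistribution of Hecke points}, Invent. Math. 144 (2001).
\bibitem{CIS} J. B. Conrey, H. Iwaniec and K. Soundararajan, \emph{Asymptotic large sieve}, arXiv:1105.1176.
\bibitem{EFS} M. Einsiedler, L. Fishman and U. Shapira, \emph{Diophantine approximations on fractals}, Geom. Funct. Anal. 21 (2011).
\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).
\bibitem{FG} J. Friedlander and D. Goldston, \emph{Variance of distribution of primes in residue classes}, Q. J. Math. 47 (1996).
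\bibitem{Ha} A. Harper, \emph{Simple Barban--Davenport--Halberstam type asymptotics for general sequences}, arXiv:2412.19644.
\bibitem{HS} A. Harper and K. Soundararajan, \emph{Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions}, Q. J. Math. 68 (2017).
\bibitem{He} H. Helfgott, \emph{Growth and generation in $\SL_2(\Z/p\Z)$}, Ann. of Math. 167 (2008).
\bibitem{Ho} B. Host, \emph{Nombres normaux, entropie, translations}, Israel J. Math. 91 (1995).
\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. 47 (1986).
\bibitem{Kou} D. Koukoulopoulos, \emph{Pretentious multiplicative functions and the prime number theorem for arithmetic progressions}, Compos. Math. 149 (2013).
\bibitem{Kow} E. Kowalski, \emph{Explicit growth and expansion for $\SL_2$}, IMRN (2013).
\bibitem{Li} E. Lindenstrauss, \emph{Invariant measures and arithmetic quantum unique ergodicity}, Ann. of Math. 163 (2006).
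\bibitem{Mo} H. L. Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. 84 (1978).
\bibitem{Se} J.-P. Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.
\bibitem{Ta} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016).
\bibitem{Va} P. Varj\'u, \emph{Expansion in $\SL_d(\mathcal O_K/I)$, $I$ square-free}, J. Eur. Math. Soc. 14 (2012).
\end{thebibliography}

\end{document}
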